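# Guessing rank-ordered distributions from polynomially smaller samples

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the sample size needed to recover a Zipf-ordered probability distribution and its entropy when the form of the distribution is known. Without such knowledge, a population of $K$ elements requires of order $K/\log K$ observations. If any two admissible curves of probability against rank cross at most $q$ times, then at fixed accuracy of order $K^{1-1/(2q+1)}/q$ observations suffice, for all $q$ up to order $\log K$. The estimator is a fit of the expected ordered frequencies to the observed ones. We find the dependence on the accuracy as well, and prove matching lower bounds.

## 1 Introduction

Consider a population of at most $K$ elements and a sample of $N$ independent draws. Many properties of the population, among them the entropy

$$H(p)=-\sum_k p(k)\log p(k),$$

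depend only on the Zipf-ordered probabilities $p(1)\ge\dots\ge p(K)$. For $N\gg K$ these can be replaced by relative frequencies. For $N\ll K$ the replacement may fail completely, since the observed entropy never exceeds $\log N$.

Words of length $n$ in a text or a biosequence are a typical case, because their number grows exponentially with $n$. Yet if all occurring words were known to be equally probable, one could estimate their number from the repetitions among about $\sqrt K$ draws. Knowledge of the shape of $p$ can thus be worth a power of $K$. Our aim is to find out how much it is worth in general.

Pöschel, Ebeling and Rosé [1] proposed to guess a parametric form for $p$ and to adjust it until simulated ordered frequencies resemble the observed ones. Their evidence was numerical, as is that for a later simulation method for Zipf's law [2]. The rigorous theory has concentrated on arbitrary distributions, where Valiant and Valiant [3] discovered the threshold $K/\log K$. For accuracy $\varepsilon$, the entropy requires of order $K/(\varepsilon\log K)+\log^2K/\varepsilon^2$ draws [4,5]. The ordered distribution, in $\ell_1$ distance, requires of order $K/(\varepsilon^2\log K)$ draws if, for instance, $\varepsilon\ge K^{-1/2}$ [6]. Profile maximum likelihood also attains these thresholds over a wide range of accuracies [7]. On a restricted family it has been compared with the best possible estimator [8], but that comparison leaves the best possible error undetermined. We show that the fit of [1], with a suitable distance, beats $K/\log K$ by a power of $K$ for every ansatz considered there. Its sample size is optimal in terms of the number of crossings.

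## 2 Description of the method

All distributions below are Zipf-ordered and padded with zeros to length $K$. The observer does not know which element has which rank. We say that $p$ and $p'$ *cross* $q$ times if the sequence $p(k)-p'(k)$, with zeros deleted, changes sign $q$ times. An *ansatz* is any family $\mathcal P$ of such distributions.

The letters $c,C$ denote positive universal constants which may change from line to line. The signs $\lesssim$, $\gtrsim$, $\asymp$ refer to such constants, and $\operatorname{var}$ is the total variation of a function or sequence.

### 2.1 The algorithm and its accuracy

For a nonnegative vector $x$, let $\Lambda_x(r)$ be the sum of its $r$ largest entries. We use the Kolmogorov–Smirnov distance

$$D(x,y)=\max_r|\Lambda_x(r)-\Lambda_y(r)|.$$

The algorithm is the scheme of [1] with this choice of distance.

i. Order the relative frequencies of the sample, obtaining $F$.

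ii. For each $p'\in\mathcal P$, let $\bar F_{p'}$ be the expected vector of ordered relative frequencies in $N$ draws from $p'$.

iii. Choose $\hat p\in\mathcal P$ with $D(F,\bar F_{\hat p})\le\inf_{p'\in\mathcal P}D(F,\bar F_{p'})+N^{-1/2}$.

iv. Report $\hat p$ and $H(\hat p)$.

Neither $q$ nor the desired accuracy enters these steps. Put

$$N_1=K^{\frac{2q}{2q+1}}\,\varepsilon^{-\frac{2q+2}{2q+1}},\qquad N_2=\frac{K^{\frac q{q+1}}}{q\,\varepsilon^2}. \tag{1}$$

**Theorem.** *There are universal constants $c,C,\varepsilon_0>0$ such that the following holds for $1\le q\le c\log K$ and $0<\varepsilon\le\varepsilon_0$. In (a) and (b), the true distribution $p$ belongs to $\mathcal P$ and crosses each member of $\mathcal P$ at most $q$ times.*

*(a) If $N\ge C\big(\frac{N_1}{1+q\varepsilon}+N_2\big)$, then $\mathbb E\|\hat p-p\|_1\le\varepsilon$.*

*(b) In the small-sample range $N_1/q\le K$, if $N\ge CN_1/q$, then $\mathbb E|H(\hat p)-H(p)|\le\varepsilon$.*

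*(c) Both sample sizes are optimal. If $N$ is at most $c$ times the respective size, there are two distributions, crossing at most $q$ times, such that every estimator has expected error above $\varepsilon$ for some labelling of one of them.*

Parts (a) and (b) rest on a deterministic inequality, derived in sections 2.2–2.6. Part (c) is proved in section 3.1.

**Proposition.** *Let $p,p'$ cross at most $q\ge1$ times, let $N\ge2$, and put $\Delta=D(\bar F_p,\bar F_{p'})+N^{-1/2}$. For all $\rho,\rho'\in(0,1]$,*

$$\|p-p'\|_1\le C\min\Big\{\frac{\rho K}N,\sqrt{\frac{\rho K}{qN}}\Big\}+C\rho'\sqrt{\frac K{qN}}+C^q(\rho^{-q}+\rho'^{-q})\Delta, \tag{2}$$

$$|H(p)-H(p')|\le C\frac{\rho K}{qN}+(C^q\rho^{-q}+C\log N)\Delta. \tag{3}$$

### 2.2 Fluctuations of the ordered frequencies

Let $M_x(b)=\sum_k(x_k-b)_+$. Since

$$M_x(b)=\max_r[\Lambda_x(r)-br],\qquad \Lambda_x(r)=\min_{b\ge0}[M_x(b)+br],$$

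we have $D(x,y)=\sup_{b\ge0}|M_x(b)-M_y(b)|$.

Let $Y,Y'$ be independent vectors of independent Poisson counts with means $\lambda_k=Np(k)$. Put $v_k(b)=|(Y_k-b)_+-(Y_k'-b)_+|$. By symmetry, the process $M_Y-M_{Y'}$ has the law of $\sum_k\pm v_k(\cdot)$ with independent fair signs. Each $v_k$ is nonincreasing, so

$$\|v(b)-v(b')\|_2^2\le\big|\,\|v(b)\|_2^2-\|v(b')\|_2^2\,\big|.$$

The curve $v$ is therefore covered by $1+\eta^{-2}$ balls of radius $\eta\|v(0)\|_2$. Dudley's entropy bound gives $\mathbb E D(Y,Y')\lesssim\mathbb E\|Y-Y'\|_2\lesssim\sqrt N$.

A Poisson sample and a sample of size $N$ can be coupled so that they differ by at most $\sqrt N$ draws on average. With Jensen's inequality this yields

$$\mathbb E D(F,\bar F_p)\lesssim N^{-1/2},\qquad \sup_b|\mathbb E M_Y(b)-M_{N\bar F_p}(b)|\lesssim\sqrt N. \tag{4}$$

In particular $\mathbb E\Delta\lesssim N^{-1/2}$ for $p'=\hat p$, by step iii and the triangle inequality.

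Now fix $p,p'$ as in the Proposition. For $t\ge0$ define

$$G(t)=\#\{k:\lambda_k>t\},\qquad G'(t)=\#\{k:\lambda'_k>t\},\qquad f=G-G'.$$

The function $f$ is positive on the intervals $[\lambda_k',\lambda_k)$ and negative on the intervals $[\lambda_k,\lambda_k')$. Intervals of opposite type are disjoint and are ordered by their ranks. Hence $f$ has as many sign changes as $p-p'$. Moreover

$$\int f=0,\qquad\int|f|=N\|p-p'\|_1.$$

Write $\pi_j(t)=e^{-t}t^j/j!$. Since $\mathbb P(Y_k>j)=\int_0^{\lambda_k}\pi_j$, we have $\mathbb EM_Y(b)=\sum_{j\ge b}\int G\pi_j$ for integer $b$. By (4), the numbers $R_b=\sum_{j\ge b}\int f\pi_j$ satisfy

$$R_0=0,\qquad |R_b|\le\delta:=CN\Delta.$$

Summation by parts gives, for every sequence $w$ of bounded variation,

$$\Big|\int f\sum_jw_j\pi_j\Big|\le\delta\operatorname{var}(w). \tag{5}$$

### 2.3 Functions with few sign changes

The next lemma turns small moments into a small norm. Wu and Yang [9] use Newton interpolation at the atoms of two finite mixtures for a similar purpose. We interpolate at the crossing points, so the number of atoms plays no role. For labelled data, crossing counts are a familiar tool in density estimation [10].

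Fix a real, even Schwartz function $\Phi$ whose Fourier transform is supported in $[-1,1]$ and equals one near zero. Put $\Phi_B(x)=B\Phi(Bx)$. We use Bernstein's inequality, $\|h'\|_\infty\le B\|h\|_\infty$ for functions with spectrum in $[-B,B]$, and the bound $\|g-g*\Phi_B\|_1\lesssim\operatorname{var}(g)/B$.

**Lemma 1.** *Let $g$ have bounded variation on $\mathbb R$, vanish outside $[0,1]$, and change sign at most $q$ times. Suppose $|\int g(z)z^r\,dz|\le\delta_0$ for $0\le r\le q$. Put $\tilde g(x)=|x|g(x^2)$. For $0<\rho\le1$ and every smooth even $h$,*

$$\int|g|\le C\frac\rho q\operatorname{var}(g)+C^q\rho^{-q}\delta_0, \tag{6}$$

$$\Big|\int\tilde gh\Big|\le\delta_0\sum_{r=0}^q\frac{2^r\|h^{(2r)}\|_\infty}{(2r)!}, \tag{7}$$

$$\int|g|\le C\frac{\sqrt\rho}q\operatorname{var}(\tilde g)+C^q\rho^{-q}\delta_0. \tag{8}$$

*Proof.* Let $z_1,\dots,z_s$, $s\le q$, be the crossing points, and put $P_r(z)=\prod_{i\le r}(z-z_i)$. Then $|\int gP_r|\le2^r\delta_0$. The product $gP_s$ has one sign, so also $\int|gP_s|\le2^s\delta_0$. Newton's formula reads

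$$\chi(z)=\sum_{r<s}\chi[z_1,\dots,z_{r+1}]P_r(z)+\chi[z_1,\dots,z_s,z]P_s(z).$$

If the divided differences of $\chi$ of order $r$ are bounded by $c_r$, it follows that

$$\Big|\int g\chi\Big|\le\delta_0\sum_{r\le q}2^rc_r. \tag{9}$$

For (6), take $\chi=(\operatorname{sign}g)*\Phi_B$ with $B=q/\rho$. Then $\int|g|\le\int g\chi+C\operatorname{var}(g)/B$ and $c_r\lesssim B^r/r!$. The sum in (9) is at most $Ce^{2q}\rho^{-q}$.

For (7), take $\chi(z)=h(\sqrt z)$, so that $\int g\chi=\int\tilde gh$. A divided difference of $\chi$ of order $r$ is the leading coefficient of the even polynomial of degree $2r$ interpolating $h$ at the points $\pm\sqrt{z_i}$. By Rolle's theorem it is bounded by $\|h^{(2r)}\|_\infty/(2r)!$.

For (8), note that $\int|g|=\int|\tilde g|$, and apply (7) to $h=(\operatorname{sign}\tilde g)*\Phi_B$ with $B=q/\sqrt\rho$. ∎

### 2.4 Rare elements

Put

$$u=\frac1{10q},\qquad y=e^{-ut},\qquad z=1-y,\qquad g(z)=\frac{f(t)\,y}u,$$

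so that $g\,dz=fy^2\,dt$. For $l\le q+2$ we have $y^l=\sum_j(1-lu)^j\pi_j(t)$, and this coefficient sequence has variation at most one. By (5), Lemma 1 applies with $\delta_0=2^q\delta$.

The functions $Gy$ and $G'y$ are monotone and bounded by $K$, so $\operatorname{var}(g)\le4K/u$. An element with mean $\lambda$ contributes $\pm u^{-1}|x|(1-x^2)$ to $\tilde g$, on an interval contained in $|x|\le\sqrt{u\lambda}$. Since $\sum_k\sqrt{\lambda_k}\le\sqrt{NK}$, we get $\operatorname{var}(\tilde g)\le8\sqrt{NK/u}$. Finally, $y^2\gtrsim1$ for $t\le18q$. Thus (6) and (8) give

$$\int_0^{18q}|f|\le C\min\{\rho K,\sqrt{\rho NK/q}\}+C^q\rho^{-q}\delta. \tag{10}$$

### 2.5 Frequent elements

As in [6], we localize on the scale of $\sqrt t$. Here this is needed only near the crossings.

Choose $\sigma(t)=\pm1$ with $\sigma f\ge0$ and with at most $q$ jumps $\tau_i$. Let

$$\mathcal Z=\{t:|\sqrt t-\sqrt{\tau_i}|\le2\text{ for some }i\},\qquad\varphi=\sum_j\sigma(j)\pi_j.$$

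A Poisson variable $Y$ with mean $t$ satisfies $\mathbb E(\sqrt Y-\sqrt t)^2\le1$. Hence $\sigma\varphi\ge1/2$ outside $\mathcal Z$, while $|\varphi|\le1$ everywhere. By (5),

$$\int|f|\le2\int f\varphi+3\int_{\mathcal Z}|f|\le4q\delta+3\int_{\mathcal Z}|f|. \tag{11}$$

For an integer $\ell\ge2\sqrt q$, put $m=\ell^2$, $t_0=2m$, $d=|\sqrt t-\sqrt{t_0}|$ and

$$W(t)=(t/t_0)^me^{(t_0-t)/2}=e^{-m\psi(t/t_0)},\qquad\psi(\tau)=\tau-1-\log\tau.$$

We have $\psi(\tau)\ge(\sqrt\tau-1)^2$ always, and $\psi(\tau)\le3(\sqrt\tau-1)^2$ for $\tau\ge1/4$. Therefore $W\le e^{-d^2/2}$, and $W\ge e^{-3/2}$ when $d\le1$. At most $5q$ of the windows $d\le1$ cover $\mathcal Z\cap(18q,\infty)$.

In one such window, put

$$\nu=\frac1{18\sqrt{qm}},\qquad\xi=\nu(t-t_0),\qquad z=\frac1{1+e^{-\xi}},\qquad V=W\cosh^{q+2}(\xi/2).$$

Define $g(z)=4fV/\nu$ for $t\ge0$, and zero elsewhere. Then $g\,dz=fW\cosh^q(\xi/2)\,dt$.

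*Moments of $g$.* For $r\le q$,

$$\cosh^q(\xi/2)\,z^r=2^{-q}e^{q\xi/2}(1+e^{-\xi})^{q-r}.$$

This is a combination, of total weight at most one, of functions $e^{a\xi}$ with $|a|\le q/2$. With $\eta=2a\nu$ and $\theta=(1-\eta)/2$ we have $|\eta|\le1/36$ and

$$We^{a\xi}=\frac{m!\,e^m}{m^m}\Big(\frac{e^{-\eta}}{1-\eta}\Big)^m\pi_m(\theta t).$$

The prefactor is at most $e\sqrt m\,e^{m\eta^2}\le e^{q+1}\sqrt m$. Further,

$$\pi_m(\theta t)=\sum_{j\ge m}\binom jm\theta^m(1-\theta)^{j-m}\pi_j(t).$$

These coefficients are unimodal in $j$ and bounded by $C/\sqrt m$. By (5), Lemma 1 applies with $\delta_0=Ce^q\delta$.

*Variation of $g$.* We use $\log\cosh(\xi/2)\le\min\{\xi^2/8,|\xi|/2\}$. If $d\le\sqrt{t_0}$ then $|t-t_0|\le3d\sqrt{t_0}$, and otherwise $|t-t_0|\le3d^2$. In both cases $(q+2)\log\cosh(\xi/2)\le d^2/4$. Since $m\ge4$, we also have $W^{1/4}\le e^{-\psi}\le et/t_0$. Consequently

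$$V\le e\,\frac t{t_0}\,e^{-d^2/8},\qquad\frac{|V'|}V\le\frac{|t-t_0|}{2t}+\frac{(q+2)\nu}2.$$

Using $t/t_0\le(1+d)^2$, we obtain

$$\sqrt m\,V\lesssim\sqrt t\,(1+d)e^{-d^2/8},\qquad\sqrt{m/q}\,|V'|\lesssim(1+d)^2e^{-d^2/8}. \tag{12}$$

Now (6), with parameter $\rho'$, gives

$$\int|f|W\le C\rho'\sqrt{\frac mq}\Big(\sum_k[V(\lambda_k)+V(\lambda_k')]+\int|f||V'|\Big)+C^q\rho'^{-q}\delta.$$

For each $t$, the sum of $(1+d)^2e^{-d^2/8}$ over all $\ell$ is bounded. Summing over the chosen windows and using (12), we find

$$\int_{\mathcal Z\cap(18q,\infty)}|f|\le C\rho'\sqrt{NK/q}+C\rho'\int|f|+C^q\rho'^{-q}\delta. \tag{13}$$

Insert (10) and (13) into (11). After $\rho'$ is divided by a sufficiently large universal constant, the term containing $\int|f|$ can be moved to the left side. This proves (2).

### 2.6 The entropy

We have $N[H(p)-H(p')]=-\int f\log t$. As in Grassberger's estimator [11], we use the identity

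$$\sum_j\pi_j(t)\sum_{b=1}^j\frac1b=\log t+\gamma_{\rm E}+E_1(t),\qquad E_1(t)=\int_1^\infty e^{-\beta t}\frac{d\beta}\beta,$$

where $\gamma_{\rm E}$ is Euler's constant. It gives

$$N[H(p)-H(p')]=\int fE_1-\sum_{b\ge1}\frac{R_b}b. \tag{14}$$

Since $f$ is supported in $[0,N]$, Markov's inequality gives $|R_b|\le2N^2/b$. Splitting the sum at $b=N^2$ bounds it by $C\delta\log N$.

With $\tilde g$ from section 2.4,

$$\int fE_1=\int\tilde g\,\Psi,\qquad\Psi=\int_{10q}^\infty e_s\frac{ds}s,\qquad e_s(x)=(1-x^2)_+^{s-2}.$$

For $s\ge10$ and $l\le3$, differentiation shows $|e_s^{(l)}(x)|\lesssim s^{l/2}e^{-sx^2/4}$. Put $B=q/\sqrt\rho$ and $h=\Psi*\Phi_B$. Then

$$\int|x|\,|e_s-e_s*\Phi_B|\,dx\lesssim\begin{cases}s^{1/2}B^{-3},&s\le B^2,\\ s^{-1/2}B^{-1},&s\ge B^2.\end{cases}$$

The first bound is Taylor's formula with third-order remainder, since the first two moments of $\Phi$ vanish. The second is the triangle inequality. Integrate against $ds/s$ and use $|\tilde g|\le10qK|x|$ to get

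$$\Big|\int\tilde g(\Psi-h)\Big|\lesssim\frac{qK}{B^2}=\frac{\rho K}q.$$

Next, $\|(e_s*\Phi_B)'\|_\infty\lesssim\min\{\sqrt s,B^2/\sqrt s\}$, so $\|h'\|_\infty\lesssim B$. Bernstein's inequality gives $\|h^{(2r)}\|_\infty\lesssim B^{2r}$ for $r\ge1$. Also $\|h\|_\infty\lesssim B\|\Psi\|_1\lesssim B$. By (7), $|\int\tilde gh|\le C^q\rho^{-q}\delta$. Together with (14), this proves (3). ∎

### 2.7 The required sample size

Let $C_0$ be the constant of the Proposition. Apply it with $p'=\hat p$ and take expectations. The values of $\rho,\rho'$ below are at most one when $q\le c\log K$ with $c$ small.

For (a), take $\rho'=2C_0K^{-1/(2q+2)}$. The terms of (2) containing $\rho'$ are then $\lesssim\varepsilon\sqrt{N_2/N}$.

If $q\varepsilon\ge1$, take $\rho=2C_0K^{-1/(2q+1)}$. The remaining terms are

$$\lesssim\sqrt{\frac{K^{2q/(2q+1)}}{qN}}\le\varepsilon\sqrt{\frac{N_1}{q\varepsilon N}}.$$

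If $q\varepsilon<1$, take $\rho=\min\{\rho',\,2C_0(\sqrt N/K)^{1/(q+1)}\}$. Apart from a term already bounded, there remains a multiple of

$$\frac KN\Big(\frac{\sqrt N}K\Big)^{\frac1{q+1}}=\varepsilon\Big(\frac{N_1}N\Big)^{\frac{2q+1}{2q+2}}. \tag{15}$$

This proves (a).

For (b), let $N_0=\lceil C'N_1/q\rceil\le2C'K$ and $\rho=2C_0(\sqrt{N_0}/K)^{1/(q+1)}$. For $N\ge N_0$, (3) and (15) bound the expected error by a multiple of

$$\varepsilon/\sqrt{C'}+\log N_0/\sqrt{N_0}.$$

The condition $N_1\le qK$ implies $\varepsilon\ge K^{-1/4}/q$. Hence $N_0\varepsilon^2\ge(K\varepsilon)^{2q/(2q+1)}/q\ge\sqrt K/q^2$, and the second term is negligible. Choosing $C'$ large and then $c$ small proves (b). ∎

## 3 Examples

### 3.1 Artificial distributions which are hardest to guess

We now prove (c). The two distributions will have matching power sums, and a common group of elements will mask the remaining difference. Both ideas come from earlier lower bounds [3,12–14], and Chebyshev nodes with an added node near the edge occur in [4]. Independent random choices of the probabilities would create uncontrolled crossings, so we need two fixed distributions with integer multiplicities.

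**Lemma 2.** *For $q\ge1$ and real $J\in[1,q]$ there are ordered vectors $a,b\in[0,3]^L$, with $L\le C^q$, which cross at most $q$ times and satisfy*

$$\sum_i a_i^r=\sum_i b_i^r\quad(1\le r\le q),\qquad\frac1L\sum_i a_i\lesssim\frac{J^2}{q^2},\qquad\frac{\|a-b\|_1}L\gtrsim\frac J{q^2}.$$

*If $J=1$, then also $|\sum a_i\log a_i-\sum b_i\log b_i|\gtrsim L/q^2$.*

*Proof.* For $q=1$ take $(1,1)$ and $(2,0)$. Otherwise put $d=q-1$, $\eta=(J/q)^2$ and $y_j=\sin^2(\pi j/2d)$ for $0\le j\le d$. Note that $(j/q)^2\le y_j\le(\pi j/q)^2$.

*Real weights.* On the $q+2$ nodes $0,\eta$ and $x_j=2\eta+y_j$, take weights $w(x)$ proportional to $1/\prod_{x'\ne x}(x-x')$. They annihilate polynomials of degree at most $q$. By the standard formula for Chebyshev extrema, we can normalize them so that

$$w(x_j)=(-1)^j\omega_j\frac{\eta^2}{(y_j+\eta)(y_j+2\eta)},$$

where $\omega_0=\omega_d=1/2$ and $\omega_j=1$ otherwise. Comparison with $w(x_0)=1/4$ gives

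$$|w(0)|=\frac14\prod_{j\ge1}\frac{y_j}{y_j+2\eta},\qquad|w(\eta)|\le\frac12.$$

Since $|w(x_j)|\asymp(1+j/J)^{-4}$, we get $\sum|w|\lesssim J$ and $\sum x|w|\lesssim\eta J$.

The function $f_0(t)=\sum_{x>t}w(x)$ has $q+1$ steps and is orthogonal to polynomials of degree below $q$. For $0\le j\le J/4$, its jump at $x_j$ has size $\gtrsim1$, and both adjacent steps have length $\gtrsim(j+1)/q^2$. Hence $\int|f_0|\gtrsim\eta$.

On $(x_{j-1},x_j)$, $f_0$ is an alternating sum with decreasing terms. Its modulus is at least $|w(x_j)|-|w(x_{j+1})|$, or $|w(x_d)|$ if $j=d$. As all gaps between the $y_j$ are at least $q^{-2}$, this is $\gtrsim\eta^2q^{-2}\ge q^{-6}$.

If $J=1$, then $|w(0)|\gtrsim1$ and $\sum_{x\ne0}1/x\lesssim q^2$. The integral $\int f_0\log t=\sum w(x)x\log x$ is a multiple of the divided difference of the logarithm at the nonzero nodes. Writing $\log x=\int_0^\infty[(1+\beta)^{-1}-(x+\beta)^{-1}]\,d\beta$ gives

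$$\Big|\int f_0\log t\Big|=|w(0)|\int_0^\infty\prod_{x\ne0}\frac x{x+\beta}\,d\beta\ge\frac{|w(0)|}{\sum_{x\ne0}1/x}\gtrsim q^{-2}.$$

*Integer weights.* For a large number $\Gamma$, round $\Gamma f_0$ to the nearest integer, with error $r_0$. In the variable $X=2(t-2\eta)-1\in[-5,1]$, the numbers $s_l=l\int r_0X^{l-1}dX$ satisfy $|s_l|\le2\cdot5^q$ for $1\le l\le q$.

Let $T$ be the monic Chebyshev polynomial of degree $q$, with roots $\alpha_i$. For a positive integer $U$, let $\tilde T$ be the polynomial part of

$$T(X)\exp\Big(\sum_{l\le q}\frac{s_l}{lU}X^{-l}\Big).$$

On $[-1,1]$ we have $|\tilde T-T|\le2^q(e^{2q5^q/U}-1)$. This is below $2^{1-q}$ for a suitable $U\le C^q$. Then $\tilde T$ alternates in sign at the extrema of $T$, and so has $q$ roots $\tilde\alpha_i\in(-1,1)$. Expanding logarithms at infinity shows that $\sum\tilde\alpha_i^l-\sum\alpha_i^l=-s_l/U$ for $l\le q$. Therefore the integer function

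$$r_1=U\big(\#\{i:\tilde\alpha_i>X\}-\#\{i:\alpha_i>X\}\big)$$

cancels the moments of $r_0$ of degree below $q$. It is supported in $(x_0,x_d)$.

The supremum and variation of $r_0+r_1$ are $\lesssim qU$. We can thus choose $\Gamma\le C^q$ so large that $f_1=\Gamma f_0+r_0+r_1$ never has the sign opposite to $f_0$, and that all the preceding estimates for sums and integrals hold for $f_1/\Gamma$.

Let $a$ list the positions of the downward jumps of $f_1$, and $b$ those of the upward jumps, with multiplicity. Pad both with zeros to a length $L\asymp\Gamma J$. Then $f_1(t)=\#\{a_i>t\}-\#\{b_i>t\}$, and all the assertions follow. ∎

**Lemma 3.** *Take $a,b$ from Lemma 2, and let $x\ge0$ and $z,Z,\mu>0$. Consider two lists of at most $K$ Poisson means. One contains $m$ copies of $x+za$, and the other $m$ copies of $x+zb$. The remaining entries agree and include $S$ copies of $\mu$. Put $\kappa=(|x-\mu|+3Z)^2/\mu$. If $L^2e^\kappa\le S$, the laws of the ordered counts have total variation distance at most*

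$$CKe^{\kappa/2}S^{-1/2}(2z/Z)^{q+1}. \tag{16}$$

*Proof.* We may assume $z\le Z/2$, since otherwise the bound is trivial. Replace the blocks one at a time. It suffices to compare the laws of one block together with the $S$ masking counts, in random order.

Relative to $L+S$ independent Poisson variables $Y_j$ of mean $\mu$, the first law has density $\mathcal L_a(z)$, where

$$\mathcal L_a(\zeta)=\mathbb E_\iota\prod_{i=1}^Le^{\mu-x-\zeta a_i}\Big(\frac{x+\zeta a_i}\mu\Big)^{Y_{\iota(i)}}$$

and $\iota$ is a uniform random injection into the $L+S$ positions. The coefficient of $\zeta^r$ is a symmetric polynomial of degree $r$ in $a$. Hence the entire function $\mathcal L_a-\mathcal L_b$ vanishes to order $q+1$ at zero.

A single factor $e^{\mu-\lambda}(\lambda/\mu)^Y$ has mean one, also for complex $\lambda$. Two such factors at the same position have inner product $\exp[(\lambda-\mu)(\bar\lambda'-\mu)/\mu]$. Let $I$ be the size of the overlap of two independent injections. For $|\zeta|=Z$,

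$$\mathbb E|\mathcal L_a(\zeta)-1|^2\le\mathbb Ee^{\kappa I}-1\le(1+Le^\kappa/S)^L-1\le2L^2e^\kappa/S,$$

and likewise for $b$. Parseval's identity on this circle and the Cauchy–Schwarz inequality give

$$\mathbb E|\mathcal L_a(z)-\mathcal L_b(z)|\lesssim Le^{\kappa/2}S^{-1/2}(z/Z)^{q+1}.$$

Sum over the $m\le K/L$ replacements. ∎

*Proof of (c).* Take

$$m=\Big\lfloor\frac K{4L}\Big\rfloor,\qquad z=\frac{A\varepsilon q^2N}{JK},\qquad 1\le J\le\frac1{A'\varepsilon}.$$

Here $A$ and then $A'$ are large constants, and $\varepsilon_0=1/A'$. By Lemma 2, $mz\sum a_i\le N$. In both constructions below, $S\le K/2$ and $S\mu+mLx\le N$. We can therefore add one common element so that both lists sum to $2N$.

Dividing by $2N$ gives distributions $p,p'$. Common elements cancel in $G-G'$, so these cross at most $q$ times. Moreover

$$\|p-p'\|_1=\frac{mz\|a-b\|_1}{2N}\ge8\varepsilon.$$

If $x=0$ and $J=1$, then also $|H(p)-H(p')|\ge8\varepsilon$.

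Under uniformly random labels, the ordered counts are a sufficient statistic. A Poisson sample of mean size $2N$ contains $N$ draws except with probability at most $2/N$. So if (16) is at most $1/4$ and $N\ge8$, the two experiments have distance at most $1/2$. Le Cam's two-point bound then gives an expected error of at least $2\varepsilon$. The same holds for smaller samples. Below, $c_1$ is a small constant, and $c$ is chosen after $c_1$. This ensures $L\le K/8$, $N\ge8$ and $L^2e^\kappa\le S$.

*First construction*, for $N_1\le qK$. Take

$$N=\lfloor c_1N_1J/q\rfloor,\qquad x=0,\qquad\mu=Z=q,\qquad S=\lfloor N/q\rfloor.$$

Then $\kappa=16q$. Since $N_1^{q+1/2}=K^q\varepsilon^{-(q+1)}$, the bound (16) is at most

$$C^q\frac K{\sqrt N}\Big(\frac{\varepsilon qN}{JK}\Big)^{q+1}\le C^qc_1^{q+1/2}\sqrt q\le\frac14.$$

The choice $J=1$ gives the lower bound $N_1/q$ for the entropy. The choice $J=\min\{q,1/(A'\varepsilon)\}$ gives $N_1/(1+q\varepsilon)$ for the distribution.

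*Second construction*, for $A'q\varepsilon\le1$. Take

$$N=\lfloor c_1N_2\rfloor,\qquad J=q,\qquad x=\mu=N/K,\qquad Z=\sqrt{q\mu},\qquad S=\lfloor K/2\rfloor.$$

Then $\kappa=9q$ and $(z/Z)^2\le A^2c_1K^{-1/(q+1)}$. Thus (16) is at most $(Cc_1)^{(q+1)/2}\le1/4$, which gives the lower bound $N_2$.

These constructions cover all cases. If $A'q\varepsilon>1$, then $N_1\le qK$ for small $c$, and $N_2\le N_1/(q\varepsilon)\lesssim N_1/(1+q\varepsilon)$. So the first construction suffices. If $N_1>qK$, then $N_2/N_1=q^{-1}(N_1/K)^{q/(q+1)}\ge1/2$, so the second suffices. Otherwise both apply. ∎

### 3.2 Distributions of words

The Theorem applies to the usual forms of word distributions. In the table, each ansatz is normalized, continuous on its support, and cut off at an unknown rank $\gamma\le K$. The last column is the sample size sufficient, up to a constant, for fixed accuracy in both $p$ and $H(p)$.

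| Ansatz | Crossings at most | Sample size |
|---|---|---|
| Exponential, eq. (9) of [1] | 2 | $K^{4/5}$ |
| Zipf, $k^{-s}$ | 2 | $K^{4/5}$ |
| Zipf–Mandelbrot, $(k+k_0)^{-s}$ | 3 | $K^{6/7}$ |
| Linear, then constant, eq. (2) of [1] | 3 | $K^{6/7}$ |
| $(k-k_0)^{-1/3}$, then $k^{-s}$, eq. (8) of [1] | 5 | $K^{10/11}$ |

To count the crossings, consider the logarithm of the ratio of two members on their common support. In the fourth row, consider their difference instead. This continuous function has at most $1,1,2,2,4$ monotone pieces, respectively. In the last row, for example, it is monotone before both breakpoints and after both, and its derivative changes sign at most once between them. The smaller cutoff adds at most one crossing.

More generally, let the ansatz be given by a fixed formula in the rank and finitely many parameters, built from arithmetic, exponentials, logarithms and case distinctions. Treat the normalization as another parameter. By Wilkie's theorem [15], the real exponential field is o-minimal. The set where one member exceeds another therefore has a uniformly bounded number of components. Thus $q$ is bounded independently of $K$, and every such ansatz needs only $K^{1-\alpha}$ draws for some $\alpha>0$.

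Sometimes no ansatz is needed. Suppose $p$ takes only $m$ distinct positive values. For any ordered $p'$, the difference $p-p'$ is nondecreasing on each of the $m$ plateaus and nonpositive afterwards. So there are at most $2m$ crossings. For fixed $m$ and accuracy, the fit over *all* ordered distributions on $K$ elements then succeeds with $O(K^{4m/(4m+1)})$ draws, without knowing $m$.

## 4 Discussion

The value of knowing the form of a Zipf-ordered distribution can be measured by the number of crossings. For $q=1$, the sample size in (a) is of order

$$K^{2/3}\varepsilon^{-4/3}+K^{1/2}\varepsilon^{-2}.$$

The same expression is known from closeness testing [14] and generalized uniformity testing [16]. As $q$ grows, the exponent of $K$ passes through $4/5,6/7,8/9,\dots$.

At $q\asymp\log K$ and for $\varepsilon\ge K^{-1/2}$, the sample sizes in (a) and (b) become $K/(\varepsilon^2\log K)$ and $K/(\varepsilon\log K)$. These are the known values for arbitrary distributions [4–6], so further crossings cost only a constant factor. The Theorem therefore describes the whole transition from the simplest families to the unrestricted problem.

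An approximate ansatz is also covered. If the source is within $\ell_1$ distance $\eta$ of some $p\in\mathcal P$, coupling the two samples gives $\mathbb E\Delta\lesssim N^{-1/2}+\eta$. Inequalities (2) and (3) then bound the error of the fit relative to $p$.

The optimality in (c) refers to the worst family with a given number of crossings, and a particular ansatz may be easier. The constants have not been optimized, and we make no claim about the running time of step iii. We have also assumed independent draws, so overlapping words from a correlated text would need a separate treatment.
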